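\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\eprf}{\hfill$\Box$\medskip}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Optimal Weil-Petersson convexity of the distance between horocycles\footnote{Mathematics Subject Classification Primary: 32G15; Secondary: 20H10, 30F60.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The square root of the distance between horocycles of length at most $2$ is shown to be strictly convex along Weil-Petersson geodesics. Neither the exponent nor the length can be improved. The functions of the distance that are convex on every Teichm\"uller space are determined: they are the nondecreasing convex functions of one explicit function, defined by a sum over a group with two parabolic generators. That function is also the supremum of the Weil-Petersson distance to a boundary stratum.
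\end{abstract}

\section{Introduction}

Fix $n\ge1$ and $3g-3+n>0$, and write $\caT=\caT_{g,n}$ for the Teichm\"uller space of hyperbolic surfaces of genus $g$ with $n$ cusps, carrying the Weil-Petersson (WP) metric $\langle\ ,\ \rangle$. An {\em ideal geodesic} is a complete geodesic with both ends in cusps. It need not be simple and the cusps need not be distinct. For $0<h\le2$ an ideal geodesic $\omega$ defines a function $\tilde\ell_\omega$ on $\caT$, the distance along $\omega$ between the horocycles of length $h$ at its ends. We write $\delta=\delta_\omega$ for the case $h=2$, so that $\tilde\ell_\omega=\delta+2\log(2/h)$. Wolpert proved that $\tilde\ell_\omega$ is strictly convex along WP geodesics, with Hessian at least a positive multiple of the metric on the thick part of $\caT$ \cite[Thrm. 6.1]{Wlext}. We show that $\tilde\ell_\omega^{1/2}$ is already strictly convex, and we find every function of $\delta$ that is convex on all Teichm\"uller spaces.

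The distance between horocycles is the logarithmic form of Penner's lambda length \cite{Pen}. Wolpert obtained its convexity by doubling the surface and opening the cusps. Wolf later gave an explicit formula for the Hessian \cite[Thrm. 6.5]{Wolf}. For closed geodesics Wolpert established convexity of the length \cite{Wlnielsen} and then of its square root \cite{Wlbhv}, and the latter has a second proof in \cite{Wolf}. Riera expressed the pairing of two length gradients as a sum of values of
\[
\caR(u)=u\log\frac{u+1}{u-1}-2=\int_0^1\frac{2t^2}{u^2-t^2}\,dt,\qquad u>1,
\]
\cite{Rier}. Wolpert extended the formula to balanced weighted sums of ideal geodesics \cite{Wlprod}. Bridgeman and Bromberg used it for effective bounds on the distances between strata \cite{BB}.

A classical trace relation (compare \cite{Nak}) gives $\delta=2\log\cosh(\ell/4)$, where $\ell$ is the length of a closed geodesic that encircles $\omega$. Convexity of $\delta$ therefore follows from convexity of $\ell$. The relation does not yield the sharp results. For instance, when $h>1$ the function $\tilde\ell_\omega^{1/2}$ is a strictly concave function of $\ell^{1/2}$ for large $\ell$.

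The optimal function is as follows. Put $\lambda=2e^{\delta/2}$, and let $S(\delta)$ be the sum of $\caR(|ad+bc|)$ over the elements $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $abcd\ne0$ of the subgroup of $PSL(2;\mathbb R)$ generated by $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\lambda&1\end{smallmatrix}\right)$. Set
\begin{equation}\label{N}
N(\delta)=\frac2\pi\bigl(\delta+2-2\log\pi+S(\delta)\bigr),\qquad
\rho(\delta)=\int_0^\delta N(s)^{-1/2}\,ds .
\end{equation}
Our main result, Theorem \ref{main}, is the inequality
\[
\hess\delta\ \ge\ \frac{N'(\delta)}{2N(\delta)}\,d\delta^2+c_0\langle\ ,\ \rangle\ \ge\ \frac{d\delta^2}{2\delta}+c_0\langle\ ,\ \rangle ,
\]
where $c_0>0$ depends only on $g$, $n$ and a lower bound for the systole. Thus $\rho(\delta)$ and $\tilde\ell_\omega^{1/2}$ are strictly convex. The exponent $1/2$ is optimal on each $\caT_{g,n}$, and the bound $h\le2$ is optimal on each $\caT_{g,n}$ with $n\ge2$ (Theorem \ref{exponent}).

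The coefficient $N'/2N$ is optimal at every value of $\delta$. By Theorem \ref{class}, $f(\delta)$ is always convex if and only if $f$ is a nondecreasing convex function of $\rho$. It is enough to test $f$ on any infinite family of topological types with $n\ge2$. We do not determine the best coefficient on a single Teichm\"uller space, or on the family $n=1$; the inequality and the optimality of the exponent do hold there. Corollary \ref{dist} identifies $\rho(\delta)$ as the supremum of the WP distance to the stratum where $\ell=0$.

The proof rests on one observation. The parabolic elements at the ends of $\omega$ generate a group whose only modulus is $\delta$. On the corresponding cover, a twice-punctured disc with a funnel, the norm of $\grad\delta$ should therefore be a function of $\delta$ alone. This would make $\grad\delta$ an eigenvector of $\hess\delta$, and a nonnegative form dominates its part along an eigenvector. We carry out the argument on finite covers that approximate the funnel, so no infinite-dimensional geometry is needed.

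Section \ref{basics} fixes the normalization and counts lifts of a geodesic. Section \ref{gradhess} computes the gradient of $\delta$ and shows that it is nearly an eigenvector. The sum $S$ is studied in Section \ref{sum} and the approximations of the funnel in Section \ref{funnel}. The theorems are proved in Section \ref{convex}.

\section{Ideal geodesics, collars and the counting estimate}
\label{basics}

Write $R=\HH/\Gamma$, with coordinate $z=x+iy$ on $\HH$, hyperbolic area element $dA$ and Euclidean area element $dE$. Conjugate $\Gamma$ so that $\omega$ lifts to the imaginary axis and the stabilizers of $\infty$ and $0$ are generated by
\[
P(z)=z+1,\qquad Q(z)=\frac{z}{1-\lambda^2z},\qquad\lambda>0 .
\]
In the coordinate $\zeta=-1/(\lambda^2z)$ the map $Q$ is the unit translation. The horocycles of length $2$ meet the imaginary axis at heights $1/2$ and $2/\lambda^2$, so $\lambda=2e^{\delta/2}$.

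Put $H=\langle P,Q\rangle$ and $A=PQ$. The trace of $A$ is $2-\lambda^2$ and $\Gamma$ has no elliptic elements, so $\lambda\ge2$. If $\lambda=2$, then $\HH/H$ is the thrice-punctured sphere, and comparing areas gives $\Gamma=H$. This case is excluded. Hence $A$ is hyperbolic, and its translation length $\ell$ satisfies
\begin{equation}\label{trace}
\lambda=2\cosh(\ell/4),\qquad \delta=2\log\cosh(\ell/4)>0 .
\end{equation}
The axis $\tilde\gamma$ of $A$ is the semicircle with center $1/2$ and radius $\frac12\tanh(\ell/4)$. It covers a closed geodesic $\gamma$ of $R$.

The convex core of $\HH/H$ is a pair of pants with two cusps, whose boundary is $\tilde\gamma/\langle A\rangle$. In particular $C\tilde\gamma\cap\tilde\gamma=\emptyset$ for $C\in H-\langle A\rangle$. We call $\Gamma$ {\em simple} if this holds for all $C\in\Gamma-\langle A\rangle$, that is, if $A$ is primitive and $\gamma$ is simple. If $\omega$ is simple and joins distinct cusps, then the pants embed in $R$ and $\Gamma$ is simple. On such a Teichm\"uller space $\ell$ takes all positive values.

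For simple $\Gamma$ and a nontrivial double coset $C\in\langle A\rangle\backslash\Gamma/\langle A\rangle$, put $d_C=d(\tilde\gamma,C\tilde\gamma)$. Define
\[
\mathbb P(z)=\sum_{C\in\Gamma/\langle A\rangle}e^{-2d(z,C\tilde\gamma)},\qquad D=\min_{C\not\subset H}d_C,\qquad \eta=(1+D)e^{-D}.
\]
Throughout, $K$ denotes a constant that depends only on $\ell$ and is bounded on compact subsets of $0<\ell<\infty$. It does not depend on the topological type. The following estimate is of the kind used in \cite{Wlbhv,BB}.

\begin{lemma}\label{count}
For simple $\Gamma$ we have $\mathbb P\le K$, $d_C\ge1/K$ and
\[
\sum_{d_C\ge r}(1+d_C)e^{-2d_C}\le K(1+r)e^{-r}\qquad\text{for }r\ge0.
\]
\end{lemma}
\prf By the collar theorem \cite[Chap. 4]{Bus}, the lifts of $\gamma$ have disjoint neighborhoods of width $w$, where $\sinh w\sinh(\ell/2)=1$. Thus $d_C\ge2w$. The lifts meeting a ball of radius $r$ give disjoint balls of radius $w$ inside the concentric ball of radius $r+w$, so they number at most $Ke^r$. A double coset with $d_C\le r$ is represented by a lift within distance $r+\ell$ of a fixed point of $\tilde\gamma$. Such double cosets also number at most $Ke^r$. Summing over unit intervals of distance gives the two bounds. \eprf

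\section{The gradient and Hessian of the distance}
\label{gradhess}

The tangent space at $R$ is the space $\caH(\Gamma)$ of harmonic Beltrami differentials $\mu=y^2\overline\varphi$, with $\varphi$ a cusp form of weight $4$. The metric is $\langle\mu,\nu\rangle=\Re\int_R\mu\overline\nu\,dA$, with norm $\|\ \|$. We write $\|\ \|_\infty$ for the supremum norm.

We use two results of Ahlfors \cite{Ah}. Let $f^t$ be the quasiconformal self-map of $\HH$ with coefficient $t\mu$ that fixes $0,1,\infty$. First, for real $\xi$ the derivative at $t=0$ is
\begin{equation}\label{var}
\dot f(\xi)=-\frac2\pi\Re\int_\HH\mu(z)\frac{\xi(\xi-1)}{z(z-1)(z-\xi)}\,dE .
\end{equation}
Second, the WP Hessian of a function, evaluated on $[\mu,\mu]$, is its second derivative at $t=0$ along the family $f^t\Gamma(f^t)^{-1}$. Consequently $d\delta[\mu]$ and $\hess\delta[\mu,\mu]$ are unchanged when $\Gamma$ is replaced by a subgroup of finite index containing $H$.

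We also need the following facts about a simple closed geodesic. Part (i) comes from Gardiner's formula and part (ii) is Riera's formula \cite{Rier}; see \cite[Sec. 2]{Wlprod} for both. Parts (iii) and (iv) are from \cite{Wlbhv}; see also \cite[Sec. 3]{Wlext}.

\begin{theorem}\label{known}
The length $\ell$ of a simple closed geodesic, with $\mathbb P$ and $d_C$ defined as above, satisfies:
\begin{enumerate}
\item[(i)] $|\grad\ell|\le\frac8\pi\mathbb P$ pointwise, and $|d\ell[\nu]|\le2\ell\|\nu\|_\infty$;
\item[(ii)] $\|\grad\ell\|^2=\frac2\pi\bigl(\ell+\sum_C\caR(\cosh d_C)\bigr)$, summed over the nontrivial double cosets;
\item[(iii)] $3\pi\hess\ell[\nu,\nu]\ge\int_R|\nu|^2\,\mathbb P\,dA$;
\item[(iv)] as $\ell\to0$, $\|\grad\ell\|^2=\frac2\pi\ell+O(\ell^4)$, and $\hess\ell^{1/2}[U,U]=O(\ell^{3/2})$ for $U=\grad\ell^{1/2}$.
\end{enumerate}
\end{theorem}

The next lemma is Gardiner's formula for an ideal geodesic. Its proof follows the cross ratio method of \cite{Wlprod}.

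\begin{lemma}\label{grad}
For any $\Gamma$ the series $\Theta_\Gamma=\sum_{C\in\Gamma}C^*(dz/z)^2$ converges normally to a cusp form, and
\[
\grad\delta=\frac2\pi y^2\overline{\Theta_\Gamma},\qquad d\delta[y^2\overline\varphi]=\Re\int_0^{i\infty}\varphi(z)\,z\,dz .
\]
\end{lemma}
\prf Let $\psi$ be the $\Gamma$-invariant function equal to $1/y$ on each unit-area cusp region, in its standard coordinate, and equal to $1$ elsewhere. Since $\psi\le\min(1,1/y)$, the integral of $\psi|z|^{-2}\,dE$ over $|z|\ge1$ converges. The coordinate $\zeta$ gives convergence near $0$. Unfolding yields $\int_R\psi\sum_C|C^*(dz/z)^2|<\infty$. The mean value property then gives normal convergence. At each cusp $\int_1^\infty\!\int_0^1|\Theta_\Gamma|\,dx\,dy/y$ is finite, so the Fourier coefficients of index at most $0$ vanish.

Let $m\ge1$ be an integer and put $\xi=Q^{-m}(\infty)=1/(m\lambda^2)$. The map $f^t$ commutes with $P$, so $f^t(m)=m$. It sends $\xi$ to $1/(m\lambda_t^2)$, where $\lambda_t$ is the parameter of the deformed group. By (\ref{var}),
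\[
d\delta[\mu]=\frac{\dot f(m)}m-\frac{\dot f(\xi)}\xi=\frac2\pi\Re\int_\HH\mu\Bigl(\frac1{z(z-\xi)}-\frac1{z(z-m)}\Bigr)dE .
\]
The quadratic differential in parentheses equals
\[
\frac{dz^2}{z^2}-\frac{d\zeta^2}{\zeta(\zeta+m)}-\frac{dz^2}{z(z-m)} .
\]
Now $|\mu|$ is bounded by a multiple of $e^{-y}$, and also by a multiple of $e^{-\Im\zeta}$. The last two terms therefore contribute at most a multiple of $\int_\HH e^{-y}|z|^{-1}|z-m|^{-1}dE$. This tends to $0$ as $m\to\infty$: by symmetry it suffices to integrate over $x\le m/2$, where $|z-m|\ge\max(m/2,|z|)$ and dominated convergence applies. Hence
\[
d\delta[\mu]=\frac2\pi\Re\int_\HH\mu\,z^{-2}\,dE .
\]
Unfolding gives the formula for the gradient.

For $\mu=y^2\overline\varphi$, polar coordinates turn the last integral into $\int_0^\pi\sin^2\theta\;\overline{I(\theta)}\,d\theta$, where $I(\theta)$ is the integral of $\varphi\,z\,dz$ over the ray of argument $\theta$. By Cauchy's theorem and the decay of $\varphi$ at the two cusps, $I(\theta)$ is constant. This gives the second formula. \eprf

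We now separate from Riera's sum the terms that belong to $H$. Put
\begin{equation}\label{G}
G(\ell)=\frac2\pi\Bigl(\ell+\sum_{C\subset H}\caR(\cosh d_C)\Bigr),\qquad N(\delta)=\tfrac14\tanh^2(\ell/4)\,G(\ell).
\end{equation}
These are positive functions of $\ell$ alone, because $\ell$ determines $P$ and $Q$. We take (\ref{G}) as the definition of $N$. Theorem \ref{cover} will show that it agrees with (\ref{N}).

\begin{lemma}\label{eigen}
The function $N$ is $C^1$ on $(0,\infty)$. For simple $\Gamma$, the vector $V=\grad\delta$ satisfies
\[
\|V\|_\infty\le K,\qquad 0\le\|V\|^2-N(\delta)\le K\eta ,
\]
and for all $\nu\in\caH(\Gamma)$
\[
\bigl|\hess\delta[V,\nu]-\tfrac12N'(\delta)\,d\delta[\nu]\bigr|\le K\eta\,\|\nu\|_\infty .
\]
\end{lemma}
\prf By (\ref{trace}), $V=\frac12\tanh(\ell/4)\grad\ell$. The bound on $\|V\|_\infty$ follows from Theorem \ref{known}(i) and Lemma \ref{count}. By Riera's formula,
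\[
\|V\|^2=N(\delta)+E,\qquad E=\frac{\tanh^2(\ell/4)}{2\pi}\sum_{C\not\subset H}\caR(\cosh d_C).
\]
Since $d_C\ge1/K$, both $\caR(\cosh d_C)$ and its derivative with respect to $d_C$ are at most $Ke^{-2d_C}$ in absolute value. Lemma \ref{count} gives $0\le E\le K\eta$.

To differentiate $d_C$, move the endpoints of the two lifts to $1,\infty$ and $0,\xi$, where $\xi=\cosh^{-2}(d_C/2)\le1-1/K$. Formula (\ref{var}) gives $|\dot\xi|\le K\xi(1+\log(1/\xi))\|\nu\|_\infty$. Hence
\[
|\dot d_C|\le K(1+d_C)\|\nu\|_\infty .
\]
In particular, on a compact subset of $\caT$ the quantities $1+d_C$ vary by a factor bounded independently of $C$. By Lemma \ref{count} the differentiated series converge locally uniformly, and $|dE[\nu]|\le K\eta\|\nu\|_\infty$.

It follows that $N(\delta)$ is a $C^1$ function on $\caT$. For a simple ideal geodesic between distinct cusps of the four-punctured sphere, $\delta$ is a submersion onto $(0,\infty)$. So $N$ itself is $C^1$. The last estimate now follows from $2\hess\delta[V,\nu]=d\|V\|^2[\nu]$. \eprf

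\section{The two-parabolic sum}
\label{sum}

A diagonal conjugation takes $P$ and $Q$ to $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-\lambda&1\end{smallmatrix}\right)$. We call this the {\em symmetric form}. The conjugation does not change $a$, $d$ or $bc$. A word of $k$ {\em syllables} is a product of $k$ nonzero powers of $P$ and $Q$ in alternation. The next lemma is a weak form of the freeness criterion of Lyndon and Ullman \cite{LU}, and we include a short proof.

\begin{lemma}\label{zeros}
In symmetric form, the entries of a word of $k\ge2$ syllables are integer polynomials in $\lambda$ of degrees $k,k-1,k-1,k-2$ in some order. Each has the parity of its degree. All their zeros lie in the rhombus $|\Re\lambda|+|\Im\lambda|<2$.
\end{lemma}
\prf Let $M(t)=\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)$. Then $P^m=M(m\lambda)M(0)$, $Q^{-m}=M(0)M(m\lambda)$ and $M(0)^2=1$. Up to interchanging rows or columns, the word is $M(t_1)\cdots M(t_k)$, where each $t_j$ is a nonzero integer multiple of $\lambda$. Its entries are the continuants of $(t_1,\dots,t_k)$, $(t_1,\dots,t_{k-1})$, $(t_2,\dots,t_k)$ and $(t_2,\dots,t_{k-1})$. The continuant of $(t_1,\dots,t_j)$ is defined by the recursion
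\[
p_0=1,\qquad p_1=t_1,\qquad p_j=t_jp_{j-1}+p_{j-2}.
\]
This gives the degrees and parities.

Suppose $|\Re\lambda|+|\Im\lambda|\ge2$. Choose the sign in $L(q)=\Re q\pm\Im q$ so that $|L(\lambda)|\ge2$. For $q\ne0$,
\[
|L(q)L(1/q)|=\frac{|(\Re q)^2-(\Im q)^2|}{|q|^2}\le1 .
\]
The ratios $q_j=p_j/p_{j-1}$ satisfy $q_1=t_1$ and $q_j=t_j+1/q_{j-1}$. By induction $|L(q_j)|\ge1$, so no $p_j$ vanishes. \eprf

For real $\lambda\ge2$ it follows that distinct words give distinct transformations, and that $abcd\ne0$ exactly for the words of at least two syllables. It also follows that the absolute value of each entry is nondecreasing in $\lambda$.

\begin{lemma}\label{Sconv}
The sum $S(\delta)$ converges uniformly for $\delta\ge0$. It is strictly convex and decreases to $0$.
\end{lemma}
\prf Fix a word of $k\ge2$ syllables, and put $v=abcd=bc(bc+1)$ and $u=|ad+bc|$. Then $u^2=4v+1$. At $\lambda=2$ the number $v$ is a nonzero product of consecutive integers, so $v\ge2$. By monotonicity $v\ge2$ for all $\lambda\ge2$.

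The polynomial $v$ has degree at least $4$. Two of its factors are odd, so at least two of its zeros $\lambda_j$ are at the origin. For real $\lambda\ge2$, Lemma \ref{zeros} gives $|\lambda_j|<\lambda$ and $|\Im\lambda_j|<\lambda-\Re\lambda_j$. Thus the numbers $s_j=\lambda/(\lambda-\lambda_j)$ satisfy $\Re s_j>1/2$ and $\Re(s_j^2)>0$. With $\partial=\lambda\,d/d\lambda=2\,d/d\delta$ and $p=\partial\log v$, we find
\[
p=\sum s_j\ge3,\qquad \partial p=p-\sum s_j^2\le p .
\]
For $0\le\beta\le1/4$ this gives
\[
\partial^2\frac1{v+\beta}=\frac{2p^2v^2-(p^2+\partial p)\,v\,(v+\beta)}{(v+\beta)^3}\ge\frac{pv\bigl((p-1)v-(p+1)\beta\bigr)}{(v+\beta)^3}>0 .
\]
Since $\caR(u)=\int_0^1 2t^2(4v+1-t^2)^{-1}dt$, each term of $S$ is strictly convex in $\delta$ and decreases to $0$.

It remains to check convergence at $\lambda=2$, where the matrices are integral. By the divisor bound, $O(|m|^{1/2})$ of them have $bc=m$ and $ad=m+1$, for $m\ne0,-1$. Each contributes $O(m^{-2})$. \eprf

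We return to the normalization of Section \ref{basics} and put $\Theta_\lambda=\sum_{C\in H}C^*(dz/z)^2$. The terms with $C\in\langle P\rangle$ sum to $\Theta_\infty=\pi^2\sin^{-2}(\pi z)\,dz^2$.

\begin{lemma}\label{theta}
For $2<\lambda\le\infty$ the differential $\Theta_\lambda$ is holomorphic on $\HH$ and in a neighborhood of $1/2$. It depends continuously on $\lambda\in(2,\infty]$, locally uniformly on $\HH$. For finite $\lambda$,
\[
\int_0^{i\infty}\Theta_\lambda(z)\,z\,dz=\delta+2-2\log\pi+S(\delta).
\]
\end{lemma}
\prf An element outside $\langle P\rangle$ is uniquely $C_0P^m$, where the word $C_0$ ends in a power of $Q$. Its term in the series is
\[
\frac{(p-q)^2}{(z+m-p)^2(z+m-q)^2},\qquad p=C_0^{-1}(0),\quad q=C_0^{-1}(\infty).
\]
Nonzero powers of $Q$ map $|z|\ge1/2$ into $|z|\le1/(\lambda^2-2)$. Nonzero powers of $P$ map $|z|\le1/2$ into $|z|\ge1/2$. Hence $|p|,|q|\le1/(\lambda^2-2)<1/2$.

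Also $|p-q|=1/|ac|$, where $(a,c)$ is the first column of $C_0$, and this decreases to $0$ as $\lambda\to\infty$. At $\lambda=2$ the column consists of nonzero integers and determines $C_0$. So $\sum_{C_0}|p-q|^2$ is dominated by a convergent series independent of $\lambda$. The first two assertions follow from the Weierstrass test.

For a word of at least two syllables the term is
\[
\frac1{(az+b)^2(cz+d)^2}=\frac{(p-q)^2}{(z-p)^2(z-q)^2},\qquad p=-b/a,\quad q=-d/c.
\]
The poles have the same sign because $abcd>0$, and $u=|ad+bc|=|p+q|/|p-q|\ge3$. The integral of the absolute value of the term against $y\,dy$ is $u^{-1}\log\frac{u+1}{u-1}=O(u^{-2})$. By Lemma \ref{Sconv} we may integrate these terms one at a time. Rotating the contour to the real half-line without poles and using partial fractions gives
\[
\frac{p+q}{p-q}\log\frac pq-2=\caR(u).
\]
These words therefore contribute $S(\delta)$.

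Put $\kappa(t)=t^2/\sinh^2t$. The elements of $\langle P\rangle\cup\langle Q\rangle$ contribute
\[
\int_0^\infty\Bigl(\kappa(\pi y)+\kappa\bigl(\frac{\pi}{\lambda^2y}\bigr)-1\Bigr)\frac{dy}y .
\]
An antiderivative of $\kappa(t)/t$ is $\log\sinh t-t\coth t$, so
\[
\int_0^\infty\bigl(\kappa(t)-\mathbf 1_{t<1}\bigr)\frac{dt}t=1-\log2 .
\]
Subtract the corresponding indicator from each of the two $\kappa$ terms. What remains is $\mathbf 1_{y<1/\pi}+\mathbf 1_{y>\pi/\lambda^2}-1$, whose integral against $dy/y$ is $\log(\lambda^2/\pi^2)$. The contribution is $2-2\log2+\log(\lambda^2/\pi^2)=\delta+2-2\log\pi$. \eprf

\section{Approximating the funnel}
\label{funnel}

Lemma \ref{eigen} is effective when $D$ is large. We make $D$ large in two ways. Finite covers of a given surface will give the convexity inequality. Surfaces of prescribed type with a wide collar will give its optimality. Let $B=\{|z-2i|<1/2\}$. This disc lies in the cusp region at $\infty$ and embeds in $R$.

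\begin{theorem}\label{cover}
The definitions (\ref{N}) and (\ref{G}) of $N$ agree. For any $\Gamma$ and any $\mu\in\caH(\Gamma)$, with $t=d\delta[\mu]/N(\delta)$,
\[
\hess\delta[\mu,\mu]-\frac{N'}{2N}\,d\delta[\mu]^2\ \ge\ \frac{\tanh(\ell/4)}{6\pi}\int_B\Bigl|\mu-\frac{2t}\pi y^2\overline{\Theta_\lambda}\Bigr|^2e^{-2d(z,\tilde\gamma)}\,dA .
\]
\end{theorem}
\prf The group $\Gamma$ is free. By Hall's theorem \cite{Hall}, a finitely generated subgroup of a free group is an intersection of subgroups of finite index. Choose nested subgroups $\Gamma_k$ of finite index with $\bigcap\Gamma_k=H$.

For each $r$, only finitely many double cosets of $\langle A\rangle$ in $\Gamma$ have $d(\tilde\gamma,C\tilde\gamma)\le r$. Those outside $H$ are eventually outside $\Gamma_k$. So $\Gamma_k$ is simple for large $k$, and its invariant $D$ tends to infinity.

Let $V_k=\frac2\pi y^2\overline{\Theta_{\Gamma_k}}$ be the gradient of $\delta$ on the Teichm\"uller space of $\Gamma_k$. The value of $\ell$ does not depend on $k$, so Lemma \ref{eigen} gives $\|V_k\|_\infty\le K$ and
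\begin{equation}\label{limits}
\|V_k\|^2\to N,\qquad \hess\delta[V_k,\mu]\to\tfrac12N'\,d\delta[\mu],\qquad \hess\delta[V_k,V_k]\to\tfrac12N'N .
\end{equation}
Here norms and Hessians are taken for $\Gamma_k$, and $d\delta[V_k]=\|V_k\|^2$.

Normal convergence of $\Theta_\Gamma$ shows that $\Theta_{\Gamma_k}\to\Theta_\lambda$ locally uniformly. These cusp forms have period $1$ in both $z$ and $\zeta$. The bound on $\|V_k\|_\infty$ and the Schwarz lemma therefore give exponential decay at both ends of the imaginary axis, uniformly in $k$. By Lemma \ref{grad} and dominated convergence,
\[
N=\lim d\delta[V_k]=\frac2\pi\Re\int_0^{i\infty}\Theta_\lambda\,z\,dz .
\]
With Lemma \ref{theta} this proves (\ref{N}).

By (\ref{trace}), $\delta$ is a convex function of $\ell$ with derivative $\frac12\tanh(\ell/4)$. Theorem \ref{known}(iii), applied on the cover to $\nu_k=\mu-tV_k$, gives
\[
\hess\delta[\nu_k,\nu_k]\ge\frac{\tanh(\ell/4)}{6\pi}\int_B|\nu_k|^2e^{-2d(z,\tilde\gamma)}\,dA .
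\]
The value $\hess\delta[\mu,\mu]$ is the same on all the covers. By (\ref{limits}) the left side tends to
\[
\hess\delta[\mu,\mu]-tN'\,d\delta[\mu]+\tfrac12t^2N'N=\hess\delta[\mu,\mu]-\frac{N'}{2N}\,d\delta[\mu]^2 .
\]
On the right, $V_k\to\frac2\pi y^2\overline{\Theta_\lambda}$ uniformly on $B$. \eprf

\begin{corollary}\label{Nprop}
We have $\delta N'(\delta)>N(\delta)$ for $\delta>0$. The function $\rho$ is an increasing $C^2$ diffeomorphism of $(0,\infty)$, with $\rho\sim(8\pi)^{1/2}\delta^{1/4}$ at $0$ and $\rho\sim(2\pi\delta)^{1/2}$ at $\infty$.
\end{corollary}
\prf On the four-punctured sphere, Theorem \ref{known}(ii) and (iv) give
\[
\frac2\pi\ell\le G(\ell)\le\|\grad\ell\|^2=\frac2\pi\ell+O(\ell^4).
\]
Since $\delta\sim\ell^2/16$ at $0$, we get $N\sim\frac2\pi\delta^{3/2}$ there, and so $N(0)=0$. By (\ref{N}) and Lemma \ref{Sconv}, $N$ is strictly convex on $[0,\infty)$ and $N\sim\frac2\pi\delta$ at $\infty$. All the assertions follow. \eprf

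Wide collars are used in \cite{BB} to make all of Riera's sum negligible. We need a wide collar on only one side of $\gamma$.

\begin{lemma}\label{wide}
Let $n\ge2$, $\ell>0$ and $|\chi|=2g+n-2$. There is a surface in $\caT_{g,n}$ and a simple ideal geodesic between distinct cusps, with the given value of $\ell$, for which $\eta\le K|\chi|^{-2}\log|\chi|$.
\end{lemma}
\prf If $n=2$, put $k=4g$ and $\theta=\pi/k$. If $n\ge3$, put $k=4g+2(n-3)$ and $\theta=0$. In both cases $k\ge|\chi|\ge2$.

Take the symmetric quadrilateral with base of length $\ell/k$, right angles at the base, and angles $\theta$ at the opposite side. The distance $W$ from the base to the opposite side satisfies $\sinh W\sinh(\ell/2k)=\cos\theta$ \cite[Thrm. 2.3.1]{Bus}. Hence $e^W\ge k/K$. Glue $k$ copies cyclically along their legs. The result is an annulus bounded by a closed geodesic of length $\ell$ and by a regular $k$-gon with angles $2\theta$.

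Identify the sides of the $k$-gon in pairs, midpoint to midpoint, according to the word
\[
a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1},
\]
followed when $n\ge4$ by $c_1c_1^{-1}\cdots c_{n-3}c_{n-3}^{-1}$. If $n=2$, the vertices form one point of total angle $2\pi$. If $n\ge3$, they form $n-2$ cusps, since symmetrically placed horocyclic arcs close up. We obtain a hyperbolic surface $Z$ of genus $g$ with $n-2$ cusps. Its geodesic boundary has length $\ell$ and an embedded half-collar of width $W$.

Attach to $Z$ the pair of pants with two cusps and boundary length $\ell$, and let $\omega$ be the simple geodesic joining those cusps inside the pants. The lift of the pants with stabilizer $H$ is bounded by the lines $C\tilde\gamma$, $C\in H$. For $C\notin H$, the common perpendicular from $\tilde\gamma$ to $C\tilde\gamma$ must therefore cross a lift of $Z$ between two distinct boundary lines. Their half-collars are disjoint, so $D\ge2W$. The bound follows because $(1+D)e^{-D}$ is decreasing in $D$. \eprf

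\section{Optimal convexity of the distance between horocycles}
\label{convex}

Theorem \ref{cover} bounds the excess in the convexity inequality by the distance from $\mu$ to the multiples of one differential. That differential decays in the funnel, and a nonzero differential of a finite area surface cannot do so. This gives strictness and uniformity.

\begin{theorem}\label{main}
For each $g$, $n$ and $\epsilon>0$ there is $c_0>0$ with the following property. At every surface of $\caT_{g,n}$ whose closed geodesics have length at least $\epsilon$, and for every ideal geodesic $\omega$,
\[
\hess\delta\ \ge\ \frac{N'(\delta)}{2N(\delta)}\,d\delta^2+c_0\langle\ ,\ \rangle\ \ge\ \frac{d\delta^2}{2\delta}+c_0\langle\ ,\ \rangle .
\]
The function $\rho(\delta)$ has positive definite WP Hessian on all of $\caT_{g,n}$. So does $\tilde\ell_\omega^{1/2}$, for every horocycle length $h\le2$.
\end{theorem}
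\prf Consider all cusp forms $\varphi$ with $\|y^2\overline\varphi\|=1$ on surfaces of the given type and systole at least $\epsilon$, where the group is normalized to have a cusp of width $1$ at $\infty$. The thick part of moduli space is compact \cite{Bers}, and the normalization at a cusp is unique up to a real translation, which may be taken modulo $1$. So these forms make up a set $\mathcal K$ that is compact for locally uniform convergence. The parameter $\lambda$ of any ideal geodesic lies in the compact interval $\Lambda=[2\cosh(\epsilon/4),\infty]$.

No $\Theta_\lambda$ vanishes identically: this is clear for $\lambda=\infty$, and otherwise its integral in Lemma \ref{theta} is $\pi N/2>0$. Hence the $L^2(B)$ distance from $\varphi$ to the line $\mathbb R\,\Theta_\lambda$ is continuous on $\mathcal K\times\Lambda$.

Suppose this distance vanishes at some $(\varphi,\lambda)$. Then $\varphi$ is a multiple of $\Theta_\lambda$ on $\HH$. By Lemma \ref{theta}, $y^2|\varphi|\to0$ as $z\to1/2$. But $y^2|\varphi|$ is invariant under a cofinite group, and every orbit of that group accumulates at $1/2$. So $\varphi=0$, a contradiction. The distance therefore has a positive minimum on $\mathcal K\times\Lambda$.

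The axis $\tilde\gamma$ passes through $\frac12+\frac i2\tanh(\ell/4)$, and $\ell\ge\epsilon$. Thus the weight $\tanh(\ell/4)\,e^{-2d(z,\tilde\gamma)}$ is bounded below on $B$ in terms of $\epsilon$. Theorem \ref{cover} now gives the first inequality. Corollary \ref{Nprop} gives the second.

For the last assertions, observe that
\begin{equation}\label{chain}
\begin{split}
\hess\rho(\delta)&=N^{-1/2}\Bigl(\hess\delta-\frac{N'}{2N}\,d\delta^2\Bigr),\\
\hess\tilde\ell_\omega^{1/2}&=\frac1{2\tilde\ell_\omega^{1/2}}\Bigl(\hess\delta-\frac{d\delta^2}{2\tilde\ell_\omega}\Bigr),
\end{split}
\end{equation}
and that $\tilde\ell_\omega\ge\delta$ for $h\le2$. \eprf

For $h>2$ the expression $\tilde\ell_\omega=\delta+2\log(2/h)$ is a signed distance. The exponent and the range of $h$ in Theorem \ref{main} are both optimal in a fixed topological type.

\begin{theorem}\label{exponent}
Let $0<s<1/2$ and $h\le2$. On every $\caT_{g,n}$ there is a simple ideal geodesic for which $\tilde\ell_\omega^{\,s}$ is not convex. If $h>2$ and $n\ge2$, there is a simple ideal geodesic for which $\tilde\ell_\omega^{1/2}$ is not convex on the set where $\tilde\ell_\omega>0$.
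\end{theorem}
\prf Choose a simple ideal geodesic, and a simple closed geodesic $\alpha$ that crosses the associated closed geodesic $\gamma$. Let $\omega_m$ and $\gamma_m$ be their images under $m$ Dehn twists about $\alpha$. Pointwise on $\caT$, $\ell_{\gamma_m}/m\to i(\alpha,\gamma)\ell_\alpha$. By (\ref{trace}), $\tilde\ell_{\omega_m}/m\to i(\alpha,\gamma)\ell_\alpha/2$. If every $\tilde\ell_{\omega_m}^{\,s}$ were convex, then $\ell_\alpha^s$ would be convex. But for $r=\ell_\alpha^{1/2}$ and $U=\grad r$,
\[
\hess r^{2s}[U,U]=2s\,r^{2s-2}\bigl(r\hess r[U,U]+(2s-1)\|U\|^4\bigr).
\]
By Theorem \ref{known}(iv) this is negative for small $r$.

For $h>2$, take $\omega$ simple between distinct cusps. Then $\delta$ is a submersion onto $(0,\infty)$, so $\tilde\ell_\omega$ vanishes on a hypersurface where $d\delta\ne0$. Near a point of that hypersurface, on the positive side, the second formula of (\ref{chain}) is negative on $\grad\delta$. \eprf

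We next determine all convex functions of the distance. For the surfaces of Lemma \ref{wide}, Lemma \ref{eigen} shows that $V=\grad\delta$ satisfies
\begin{equation}\label{sharp}
\frac{\hess\delta[V,V]}{d\delta[V]^2}=\frac{N'}{2N}+O\bigl(|\chi|^{-2}\log|\chi|\bigr),\qquad \|V\|^2=N+O\bigl(|\chi|^{-2}\log|\chi|\bigr),
\end{equation}
with constants depending only on $\delta$. So for $n\ge2$ the best coefficient of $d\delta^2$ on $\caT_{g,n}$ exceeds $N'/2N$ by at most $O(|\chi|^{-2}\log|\chi|)$.

\begin{theorem}\label{class}
Let $f$ be a real function on $(0,\infty)$, and let $\mathcal S$ be an infinite set of types $(g,n)$ with $n\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $f(\delta_\omega)$ is WP convex for every type and every ideal geodesic $\omega$.
\item[(ii)] $f(\delta_\omega)$ is WP convex for the types in $\mathcal S$ and the simple ideal geodesics between distinct cusps.
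\item[(iii)] $f=F\circ\rho$ with $F$ convex and nondecreasing.
\end{enumerate}
\end{theorem}
\prf Theorem \ref{main} shows that (iii) implies (i), and (i) contains (ii). Assume (ii). Restricting to WP geodesics transverse to the level sets of $\delta$ shows that $f$ is continuous.

Along a WP geodesic tangent to a level set $\{\delta=\delta_0\}$, the function $\delta$ has a strict minimum. It takes each value slightly larger than $\delta_0$ on both sides of the minimum. Convexity then gives $f(\delta_0)\le f(\delta_0+\tau)$ for small $\tau>0$. As $\delta_0$ is arbitrary and $f$ is continuous, $f$ is nondecreasing.

Suppose $F=f\circ\rho^{-1}$ is not convex. Then $F$ exceeds its chord somewhere on an interval $[r_1,r_2]$. For small $\tau>0$, the function $F(r)-\text{chord}(r)-\tau(r-r_1)(r_2-r)$ has an interior maximum, at $r_0$ say. So a quadratic polynomial $\Phi$ with $\Phi''=-2\tau$ touches $F$ from above at $r_0$.

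Along any WP geodesic through a point where $\rho=r_0$, the function $\Phi(\rho)$ touches the convex function $F(\rho)$ from above. Hence $\hess\Phi(\rho)\ge0$ at that point. Apply this to the surfaces of Lemma \ref{wide} with $\rho(\delta)=r_0$ and type tending to infinity in $\mathcal S$. By (\ref{chain}) and (\ref{sharp}),
\[
\hess\Phi(\rho)[V,V]=\Phi'(r_0)\hess\rho[V,V]-2\tau\,d\rho[V]^2\ \longrightarrow\ -2\tau N<0 .
\]
This contradiction proves (iii). \eprf

We end with the geometric meaning of $\rho$. Let $\Tbar$ be the WP completion, on which $\ell$ extends continuously with values in $[0,\infty]$. For any simple closed geodesic, the distance to the locus $\{\ell=0\}$ is at most $(2\pi\ell)^{1/2}$ \cite{Wlbhv}. For a geodesic enclosing two cusps we obtain the exact supremum. It is asymptotic to $(2\pi\ell)^{1/2}$ for small $\ell$ and to $(\pi\ell)^{1/2}$ for large $\ell$. The upper bound uses a gradient flow, as in \cite{Wlbhv,BB}.

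\begin{corollary}\label{dist}
Let $\omega$ be simple and join distinct cusps. At every $R\in\caT$,
\[
\frac{\rho(\delta)}{\|\grad\rho(\delta)\|}\ \le\ d_{WP}\bigl(R,\{\ell=0\}\bigr)\ \le\ \rho(\delta).
\]
The supremum of the distance, over all such $R$ and $\omega$ with a given value of $\delta$, equals $\rho(\delta)$.
\end{corollary}
\prf Follow the vector field $-V/d\rho[V]$, along which $\rho$ decreases at unit rate. By Lemma \ref{eigen} its WP norm $N^{1/2}/\|V\|$ is at most $1$. Its supremum norm is bounded while $\ell$ stays in a compact interval of $(0,\infty)$. The Teichm\"uller metric is complete, so the flow exists for time $\rho(\delta)$. The resulting path has WP length at most $\rho(\delta)$ and ends in $\{\ell=0\}$.

For the lower bound, join $R$ to any $R'\in\caT$ by a minimizing WP geodesic \cite{Wlnielsen}. Convexity gives
\[
\rho(R')\ge\rho(R)-\|\grad\rho(R)\|\,d_{WP}(R,R').
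\]
Let $R'$ tend to a point of $\{\ell=0\}$, so that $\rho(R')\to0$. Finally, by (\ref{sharp}), $\|\grad\rho\|=\|V\|/N^{1/2}$ tends to $1$ on the surfaces of Lemma \ref{wide}. \eprf

\end{document}
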